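\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nat}{\mathrm{nat}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\ty}{\mathrm{ty}}
\newcommand{\fcap}{\mathrm{cap}}
\newcommand{\ifz}{\mathrm{ifz}}
\newcommand{\CCN}{\ensuremath{\mathrm{CC}_{\mathbb N}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\hd}{\mathrel{\triangleright}}
\newcommand{\ev}{\Downarrow}
\newcommand{\jn}{\downarrow}
\newcommand{\jns}{\downarrow^{\circ}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\rn}[1]{\textsc{[#1]}}
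\newcommand{\rl}[3]{\mbox{\small\rn{#1}}\;\dfrac{#2}{#3}}

\title{Decision Procedures and Hypotheses in the\\
Calculus of Constructions: an Exact Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blanqui, Jouannaud and Strub proposed to let the conversion rule of a
type theory call a decision procedure on the equations assumed in the
context. We determine exactly when this leaves type checking decidable.
Our calculus has an impredicative sort, a hierarchy of universes, strong
elimination on natural numbers and an arbitrary decidable theory of these
numbers. Any equation between terms of type $\nat$ may be assumed.

In a consistent context, type checking is decidable if and only if
reduction is strongly normalizing, if and only if the hypotheses force no
term to exceed every numeral. One algorithm works for all such contexts.
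The condition holds for hypotheses that have a closed solution and for
consistent first-order hypotheses. It can fail for a single hypothesis,
and the decidability theorem stated for the original calculus therefore
needs a restriction.
\end{abstract}

\section{Introduction}

\paragraph{Background.}
In a proof assistant based on dependent types, the conversion rule fixes
which steps of an argument need no proof. In the Calculus of
Constructions~\cite{ch88} and its inductive extension~\cite{cp90} these
are the $\beta$ and $\iota$ steps, so that lists of length $m+n$ and lists
of length $n+m$ have different types. Turning every provable equation into
a conversion removes the nuisance, but makes type checking
undecidable~\cite{oury05}.

Blanqui, Jouannaud and Strub~\cite{bjs07} proposed a middle course. In
their calculus \CCN, conversion calls a procedure for Presburger
arithmetic and passes it the equations assumed in the context. Elimination
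is weak: no type is defined by recursion. They state that \CCN\ is
confluent, strongly normalizing and consistent, and that its type checking
is decidable. The sequel~\cite{bjs08} admits strong elimination, but
confines the new conversions to so-called weak terms, to keep inconsistent
hypotheses from reaching the level of types.

Later work gave up the hypotheses instead. This is Coq Modulo
Theory~\cite{strub10}, to which universes were added in~\cite{bjsw11}. Its
metatheory with strong elimination is due to Wang and Barras~\cite{wb13}
and to Jouannaud and Strub~\cite{js17}.

Local equations have also been studied without a first-order theory.
Altenkirch's smart case~\cite{alt11} records the outcome of a case
analysis as a conversion. Sj\"oberg and Weirich~\cite{sw15} close the
hypotheses under congruence but perform no automatic $\beta$-reduction.
Leray and Winterhalter~\cite{lw26} let definitions abstract over rewrite
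rules in prenex position, and show that such definitions can be inlined.

\paragraph{Problem.}
To our knowledge, no decidability result covers a conversion in which the
theory, the hypotheses and strong elimination interact freely. We ask
whether there is one, and for which hypotheses.

\paragraph{Contributions.}
We answer both questions, for a calculus with universes and an arbitrary
decidable theory of the natural numbers. Call a context
\emph{$\omega$-consistent} if conversion does not make any one term
greater than every numeral.
\begin{itemize}
\item In an $\omega$-consistent context, reduction preserves types and is
confluent and strongly normalizing (Theorem~\ref{t:sn}), and type checking
is decidable. In every other consistent context, strong normalization and
decidability both fail. A single algorithm halts on exactly those contexts
in which type checking is decidable (Theorem~\ref{t:main}).
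\item Type checking is decidable outright for first-order hypotheses, with
uninterpreted functions allowed. Every context whose hypotheses have a
closed solution is $\omega$-consistent, whatever recursors they contain
(Corollary~\ref{c:classes}). The calculus is logically consistent
(Theorem~\ref{t:cons}).
\item No other design of conversion avoids the restriction. A system with
weak elimination and arbitrary hypotheses at type $\nat$, if it is stable
by substitution and distinguishes $0$ from $1$, has undecidable type
checking (Theorem~\ref{t:limit}). The properties stated in~\cite{bjs07}
thus cannot all hold together.
\end{itemize}

Hypotheses occur in contexts only, and Section~\ref{s:disc} explains why
they cannot be bound inside terms. As in~\cite{bjs07}, $\nat$ is the only
inductive type. The universes are not cumulative. As is customary for
them~\cite{werner97}, we work in set theory with a sequence of
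inaccessible cardinals; the two sorts of the Calculus of Constructions
need none.

The proofs use several known devices: algebraic caps and
aliens~\cite{bjs07}, labels that must match before a $\beta$-step
fires~\cite{mw96}, partial equivalence relations for the completeness of a
conversion test~\cite{coquand91,abel13}, Aczel's coding of
functions~\cite{aczel99}, and a perpetual evaluation strategy~\cite{rs95}.

\section{The calculus}

\begin{definition}[Theory]
Let $\Sigma$ be a recursive first-order signature containing $0$, $S$ and
$P$. Let $\cT$ be a nonempty class of $\Sigma$-structures with carrier
$\mathbb N$, in which these symbols denote zero, successor and predecessor
($P0=0$). For a set $E$ of $\Sigma$-equations, $\cT,E\vDash e=e'$ means
that some finite part of $E$ implies $e=e'$ in all members of $\cT$, under
all valuations. We assume that this relation is decidable for finite $E$.
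\end{definition}

Presburger arithmetic is an example. One may add any function definable in
it, and so express inequalities and disjunctions as equations. One may
also add uninterpreted function symbols~\cite{shostak79}.

\begin{definition}[Terms]
Labels $L$ and terms $M,N,U,V,W,t,u$ are given by
\[
\begin{array}{rcl}
L&::=&[x:U.\,V]_k\\
M&::=&x\mid\star_i\mid\nat\mid f(t_1,\dots,t_n)\mid\forall L\mid
\lambda_Lx.M\mid M\cdot_LN\\
&\mid&\Rec(t,x.V)\{M_0,xy.M_S\}
\end{array}
\]
where $i,k\in\mathbb N$ and $f\in\Sigma$. The \emph{components} of a term
are its immediate subterms, including the terms $U$ and $V$ of its label.
Its \emph{constructor} is what remains, including the indices $i$ and $k$.
\end{definition}

The term $\forall[x:U.\,V]_k$ is the product $\forall x:U.\,V$, of sort
$\star_k$. Abstractions and applications carry their product type as a
label. Erasing this information from terms and rules gives the usual
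\emph{plain} presentation, written $\forall x:U.\,V$, $U\to V$,
$\lambda x:U.\,M$ and $M\,N$. We use it in examples, and
Section~\ref{s:plain} transfers our results to it. We write $R(t)$ for
$\Rec(t,x.V)\{M_0,xy.M_S\}$ and $R'(t)$ for
$\Rec(t,x.V')\{M_0',xy.M_S'\}$.

\begin{definition}[Contexts and typing]
The empty context is well formed. So is $\Gamma,x:U$ if
$\Gamma\vdash U:\star_i$ and $x\notin\dom\,\Gamma$, and so is
$\Gamma,l\doteq r$ if $l$ and $r$ have type $\nat$ in $\Gamma$. The entry
$l\doteq r$ is a \emph{hypothesis}. The judgments $\Gamma\vdash M:W$ and
$\Gamma\vdash M\equiv M':W$ are defined by Figures~\ref{f:typing}
and~\ref{f:conv}. Every rule has the implicit premise that $\Gamma$ is
well formed.
\end{definition}

\begin{figure}[t]
\hrule\medskip
\centering
$L=[x:U.\,V]_k$,\quad $L'=[x:U'.\,V']_k$,\quad
$i\odot0=0$,\quad $i\odot j=\max(i,j)$ for $j>0$.
\begin{gather*}
\rl{Sort}{}{\Gamma\vdash\star_i\equiv\star_i:\star_{i+1}}\qquad
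\rl{Nat}{}{\Gamma\vdash\nat\equiv\nat:\star_0}\\[1ex]
\rl{Var}{(x:U)\in\Gamma}{\Gamma\vdash x\equiv x:U}\qquad
\rl{Fun}{\Gamma\vdash t_m\equiv t_m':\nat\ \text{ for all }m}
{\Gamma\vdash f(\vec t\,)\equiv f(\vec t\,'):\nat}\\[1ex]
\rl{Label}{\Gamma\vdash U\equiv U':\star_i\quad
\Gamma,x:U\vdash V\equiv V':\star_j\quad k=i\odot j}
{\Gamma\vdash L\equiv L'}\\[1ex]
\rl{Prod}{\Gamma\vdash L\equiv L'}
{\Gamma\vdash\forall L\equiv\forall L':\star_k}\qquad
\rl{Lam}{\Gamma\vdash L\equiv L'\quad\Gamma,x:U\vdash M\equiv M':V}
{\Gamma\vdash\lambda_Lx.M\equiv\lambda_{L'}x.M':\forall L}\\[1ex]
\rl{App}{\Gamma\vdash L\equiv L'\quad\Gamma\vdash M\equiv M':\forall L
\quad\Gamma\vdash N\equiv N':U}
{\Gamma\vdash M\cdot_LN\equiv M'\cdot_{L'}N':V[N/x]}\\[1ex]
\rl{Rec}{\begin{array}{c}
\Gamma\vdash t\equiv t':\nat\quad
\Gamma,x:\nat\vdash V\equiv V':\star_i\quad
\Gamma\vdash M_0\equiv M_0':V[0/x]\\
\Gamma,x:\nat,y:V\vdash M_S\equiv M_S':V[Sx/x]\end{array}}
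{\Gamma\vdash R(t)\equiv R'(t'):V[t/x]}\\[1ex]
\rl{Conv}{\Gamma\vdash M\equiv M':U\quad\Gamma\vdash U\equiv V:\star_i}
{\Gamma\vdash M\equiv M':V}
\end{gather*}
\caption{Typing and congruence. Each rule also stands for a typing rule,
obtained by deleting the right-hand sides of its conversions, except in
the second premise of \rn{Conv}.}\label{f:typing}
\medskip\hrule
\end{figure}

The sort $\star_0$ is impredicative. Rule \rn{Rec} is weak elimination for
$i=0$ and strong elimination for $i>0$.

\subsection{Computation by conversion}

\begin{figure}[t]
\hrule
\begin{gather*}
[\beta]\;\dfrac{\Gamma\vdash L\quad\Gamma,x:U\vdash M:V\quad
\Gamma\vdash N:U}
{\Gamma\vdash(\lambda_Lx.M)\cdot_LN\equiv M[N/x]:V[N/x]}\\[1ex]
[\iota]\;\dfrac{\text{the premises of the typing rule for }R(t)}
{\begin{array}{c}\Gamma\vdash R(0)\equiv M_0:V[0/x]\\
\Gamma\vdash R(St)\equiv M_S[t/x,R(t)/y]:V[St/x]\end{array}}\qquad
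\rl{Hyp}{(l\doteq r)\in\Gamma}{\Gamma\vdash l\equiv r:\nat}\\[1ex]
\rl{Ded}{\begin{array}{c}\cT,\{e_1=e_1',\dots,e_n=e_n'\}\vDash e=e'\\
\Gamma\vdash\theta(v):\nat\text{ for each variable }v\text{ of these
equations}\\
\Gamma\vdash e_m\theta\equiv e_m'\theta:\nat\ \text{ for all }m\end{array}}
{\Gamma\vdash e\theta\equiv e'\theta:\nat}\\[1ex]
\rl{Sym}{\Gamma\vdash M\equiv N:W}{\Gamma\vdash N\equiv M:W}\qquad
\rl{Trans}{\Gamma\vdash M\equiv N:W\quad\Gamma\vdash N\equiv N':W}
{\Gamma\vdash M\equiv N':W}\\[1ex]
\rl{Absurd}{\Gamma\vdash0\equiv S0:\nat}{\Gamma\vdash J}
\end{gather*}
\caption{Conversion. In \rn{Absurd}, $J$ is any typing or conversion
statement whose free variables are in $\dom\,\Gamma$.}\label{f:conv}
\medskip\hrule
\end{figure}

Rule \rn{Ded} applies the theory to arbitrary terms of type $\nat$, and may
use all conversions already derived. Rule \rn{Absurd} completes a collapse
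that occurs anyway: if $0\equiv S0$, a recursor identifies any two terms of
the same type, and so any two types of the same sort.

Our conversion is typed, whereas that of~\cite{bjs07} relates
pseudo-terms. The change is needed. For $\delta=\lambda x:\nat.\,S(x\,x)$,
the pseudo-term $\delta\,\delta$ reduces to $S(\delta\,\delta)$. Since
$v=Sv$ is unsatisfiable, an untyped \rn{Ded} identifies $0$ and $S0$ in
every context.

\begin{definition}[$\omega$-consistency]
A context $\Gamma$ is \emph{consistent} if it does not derive
$0\equiv S0:\nat$. A term $t$ is an \emph{infinite number} of $\Gamma$ if
$\Gamma\vdash t\equiv S^kP^kt:\nat$ for all $k$. A context is
\emph{$\omega$-consistent} if it has no infinite number.
\end{definition}

The equation $t=S^kP^kt$ says that $t\ge k$. In an inconsistent context $0$
is infinite, so $\omega$-consistency implies consistency.

\begin{definition}[Reduction]
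Reduction in $\Gamma$ is the closure under all constructors of the rules
\[
\begin{array}{rcll}
(\lambda_Lx.M)\cdot_{L'}N&\to&M[N/x]\\
R(t)&\to&M_0&\text{if }\Gamma\vdash t\equiv0:\nat\\
R(t)&\to&M_S[Pt/x,R(Pt)/y]&\text{if }\Gamma\vdash t\equiv S(Pt):\nat\\
P(St)&\to&t.
\end{array}
\]
Under a binder, $\Gamma$ is extended as in the typing rules.
\end{definition}

The usual $\iota$-step on $R(St)$ is a sequence of these steps, so
$\to^+$ contains $\beta\iota$-reduction on typable terms.

\subsection{Two examples}

\paragraph{A hypothesis that computes a type.}
Let $F(t)=\Rec(t,x.\star_0)\{\nat,xy.\,\nat\to y\}$, the type of functions
of $t$ arguments. Over Presburger arithmetic, $F(m+n)\equiv F(n+m)$. Under
the hypothesis $n+n\doteq Sm$, rule \rn{Ded} gives $n\equiv S(Pn)$. Hence
$F(n)\equiv\nat\to F(Pn)$, and a variable of type $F(n)$ can be applied to
a number without a cast.

\paragraph{A hypothesis that makes a number infinite.}
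Let $I(t)=\Rec(t,x.\nat)\{0,xy.Sy\}$ and assume $z\doteq S(I(z))$. Applying
$I$ to both sides repeatedly gives $I^k(z)\equiv S(I^{k+1}(z))$ for all
$k$. So $z$ is infinite, and a recursion on $z$ unfolds forever.
Theorem~\ref{t:limit} shows that infinite numbers do occur in consistent
contexts.

\section{Metatheoretical properties}

We fix a well-formed context $\Gamma$. An \emph{extension} of $\Gamma$ is a
well-formed context obtained by appending declarations of variables, and
no hypotheses. The symbol $\Gamma'$ ranges over extensions, $\Gamma$
included. Bound and fresh variables are chosen outside $\dom\,\Gamma$.

\subsection{Stability by substitution}

A \emph{substitution from $\Theta$ to $\Theta'$}, two well-formed contexts,
is a map $\sigma$ such that $\Theta'\vdash x\sigma:U\sigma$ for each
$(x:U)\in\Theta$ and $\Theta'\vdash l\sigma\equiv r\sigma:\nat$ for each
hypothesis $l\doteq r$ of $\Theta$.

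\begin{lemma}\label{l:basic}
\begin{enumerate}
\item If $\Theta\vdash J$ and $\sigma$ is a substitution from $\Theta$ to
$\Theta'$, then $\Theta'\vdash J\sigma$. Weakening is admissible.
\item Conversion is reflexive on typable terms. Substituting convertible
terms in a typable term gives convertible terms. A declared type may be
replaced by a convertible one.
\item If $\Theta\vdash M\equiv N:W$, then $M$ and $N$ have type $W$, and
$W$ has a sort.
\item (Generation.) If $\Theta$ is consistent and $\Theta\vdash M:W$, the
premises of the typing rule for the constructor of $M$ are derivable. The
type $\ty(M)$ given by this rule depends only on $\Theta$ and $M$, and is
convertible to $W$.
\item (Retyping.) If $\Theta\vdash M:W$ and $\Theta\vdash M\equiv N:W'$,
then $\Theta\vdash M\equiv N:W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items 1--3 are the usual inductions on derivations for systems with typed
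conversion~\cite{adams06}, which do not use injectivity of products. Rule
\rn{Hyp} is covered by the definition of a substitution, and the instances
of \rn{Ded} and \rn{Absurd} are closed under substitution.

In a consistent context, a typing derivation ends with the rule for the
constructor followed by uses of \rn{Conv}. So $W$ is linked to $\ty(M)$ by
a chain of conversions, and so is $W'$. Following the two chains gives
item~5, which is trivial in an inconsistent context. By item~5 a chain can
be retyped at one sort and composed, which gives item~4.
\end{proof}

\subsection{Tables and evaluation}

The hypotheses will be replaced by a table of equations that is used
without any computation.

A \emph{table} is a set $K$ of equations between terms whose free variables
are in $\dom\,\Gamma$. It is \emph{sound} if
$\Gamma\vdash l\equiv r:\nat$ for each of its equations $l\doteq r$. An
\emph{alien} is a term not headed by a symbol of $\Sigma$. Given an
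equivalence on aliens, the \emph{cap} of a term is the $\Sigma$-term
obtained by replacing each maximal alien subterm by a variable that names
its class. Terms need not be typable here.

\begin{definition}[Static congruence]
Let $\sim_0$ be the identity on aliens, and let $\fcap_n$ be the cap for
$\sim_n$. Put
\[
t\approx_nu\quad\text{iff}\quad
\cT,\fcap_n(K)\vDash\fcap_n(t)=\fcap_n(u).
\]
For aliens, put $a\sim_{n+1}b$ if they have the same constructor and their
corresponding components are related by $\approx_n$. Let
${\sim}=\bigcup_n{\sim_n}$ and ${\approx}=\bigcup_n{\approx_n}$.
\end{definition}

\begin{lemma}\label{l:static}
The relations $\sim$ and $\approx$ are equivalences, are invariant under
permutations of the variables outside $\dom\,\Gamma$, and satisfy the two
defining clauses with the indices dropped. They grow with $K$, and each
related pair is already related for a finite part of $K$. They are
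decidable, uniformly in $K$, for finite $K$.
\end{lemma}

\begin{proof}
By induction on $n$, the relations $\sim_n$ and $\approx_n$ are invariant
equivalences that grow with $n$ and with $K$; here we use that entailment
is preserved when variables are identified. Each entailment involves
finitely many equations and aliens. This gives the clauses at the limit,
and by induction on $n$ the statement on finite parts.

To decide $t\approx u$, write bound variables as de Bruijn indices and
regard loose indices as variables outside $\dom\,\Gamma$, as invariance
allows. On the finite set of subterms of $t$, $u$ and $K$, the relations
$\approx_n$ and $\sim_{n+1}$ are computable from $\sim_n$. The increasing
sequence is therefore stationary from its first repetition.
\end{proof}

In particular $\approx$ contains $\sim$ and $K$, is compatible with the
symbols of $\Sigma$, and is closed under the deductions of $\cT$.

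The \emph{height} of $t$ is $\sup\{k\mid t\approx S^kP^kt\}$. A table is
\emph{consistent} if $0\not\approx S0$, and \emph{bounded} if all heights
are finite. A bounded table is consistent. A finite consistent table is
bounded: its cap has a solution in a member of $\cT$, and the value of the
cap of $t$ under any such solution bounds the height of $t$.

\begin{lemma}\label{l:static-sound}
Let $K$ be sound. If $\Gamma'\vdash M:W$, $N$ is typable in $\Gamma'$ and
$M\approx N$, then $\Gamma'\vdash M\equiv N:W$.
\end{lemma}

\begin{proof}
We prove this for $\sim_n$ and then for $\approx_n$, by induction on $n$
and for all $\Gamma'$. By \rn{Absurd} we may assume $\Gamma'$ consistent.
The case of $\sim_0$ is reflexivity. For $\sim_{n+1}$, apply generation to
both terms and the induction hypothesis to the components, converting the
types of bound variables on the way. Conclude by congruence and retyping.

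Now let $M\approx_nN$, by way of a finite $K_0\subseteq K$. We may assume
that $M\sim_nN$ does not hold. Let $A$ be the set of maximal aliens of the
terms of $K_0$, and of those among $M,N$ that are not aliens. By generation
the members of $A$ have type $\nat$. Let $\theta$ choose a member of $A$ in
each $\sim_n$-class that meets $A$. If all maximal aliens of a typable term
$t$ lie in such classes, then $\fcap_n(t)\theta\equiv t:\nat$, by the case
of $\sim_n$ and \rn{Fun}. This applies to the terms of $K_0$. So
$\fcap_n(K_0)$ is satisfiable, for otherwise \rn{Ded} would give
$0\equiv S0$.

It applies to $M$ as well. Otherwise $\fcap_n(M)$ would be a variable
occurring in neither $\fcap_n(K_0)$ nor $\fcap_n(N)$, and changing its
value would refute the entailment. The same holds for $N$. Rule \rn{Ded}
now gives $M\equiv N:\nat$, and we retype.
\end{proof}

\begin{definition}[Evaluation]
For a consistent table we define together the head step $M\hd M'$ and the
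evaluation $M\ev M'$; in the latter case $M$ \emph{evaluates} and $M'$ is
its \emph{value}. We use the following terminology.
\begin{itemize}
\item $M\jn N$ means that $M$ and $N$ have values related by $\approx$, and
$M\jns N$ that they have values related by $\sim$. For labels, $L\jn L'$
means that the indices agree, $U\jn U'$ and $V\jn V'$.
\item A term $t$ with value $t'$ is \emph{null} if $t'\approx0$,
\emph{positive} if $t'\approx S(Pt')$, and \emph{stuck} otherwise.
\item The \emph{neutral} terms are the variables, the terms $R(t)$ with $t$
stuck, and the terms $M\cdot_LN$ with $M$ neutral. The \emph{inert} terms
are the neutral ones, the sorts, $\nat$, the products, the abstractions and
the terms $f(\vec t\,)$.
\end{itemize}
The head steps are
\[
\begin{array}{rcll}
(\lambda_Lx.M)\cdot_{L'}N&\hd&M[N/x]&\text{if $L\jn L'$ and $M,N$ evaluate}\\
R(t)&\hd&M_0&\text{if $t$ is null and $V,M_0,M_S$ evaluate}\\
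R(t)&\hd&M_S[Pt/x,R(Pt)/y]&\text{if $t$ is positive and $V,M_0,M_S$ evaluate}\\
M\cdot_LN&\hd&M'\cdot_LN&\text{if }M\hd M'.
\end{array}
\]
Evaluation has two rules. {\rm(E1)} If $M\hd M'$ and $M'\ev M''$, then
$M\ev M''$. {\rm(E2)} An inert term whose components evaluate has as its
value the term obtained by replacing them by their values.
\end{definition}

As $K$ is consistent, no value is both null and positive. By induction on
derivations, $\hd$ and $\ev$ are therefore partial functions and inert
terms have no head step. They are partial recursive if $K$ is finite. The
relations $\jns$ and $\jn$ are symmetric and transitive, and the first is
contained in the second. If $t$ is positive and its value has finite
height, then the value of $Pt$ has smaller height.

\begin{lemma}\label{l:eval-sound}
Let $K$ be sound and consistent, and $\Gamma'\vdash M:W$. If $M\hd N$ or
$M\ev N$, or if $N$ is typable in $\Gamma'$ and $M\jn N$, then
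$\Gamma'\vdash M\equiv N:W$.
\end{lemma}

\begin{proof}
The claim for $\jn$ follows from the claim for the two evaluations and
Lemma~\ref{l:static-sound}. For $\hd$ and $\ev$ we use induction on the
derivation, assuming $\Gamma'$ consistent. In a $\beta$-step, the premise
$L\jn L'$ yields $L\equiv L'$. By congruence we may then replace $L'$ by
$L$, and $[\beta]$ applies. For $R(t)$, the premise on $t$ yields
$t\equiv0$ or $t\equiv S(Pt)$, and $[\iota]$ applies after congruence. The
other cases follow by generation, congruence and transitivity. In each case
we retype the result at $W$.
\end{proof}

The test on labels is what spares this proof the injectivity of products,
which we do not have yet.

\subsection{Completeness of evaluation}

In this subsection $K$ is a bounded table. We regard terms as hereditarily
finite sets and fix inaccessible cardinals $\kappa_1<\kappa_2<\cdots$. A
\emph{neutral pair} consists of two neutral terms related by $\jns$.

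\begin{definition}[Candidates]
A \emph{candidate} is a set $X$ of triples $(M,N,d)$, made of two terms and
a set $d$ called the \emph{weight}, such that:
\begin{enumerate}
\item[\rm(C1)] for each $d$, the relation $\{(M,N)\mid(M,N,d)\in X\}$ is
symmetric and transitive;
\item[\rm(C2)] $(M,N,d)\in X$ implies $M\jn N$;
\item[\rm(C3)] $M\hd M'$ and $(M',N,d)\in X$ imply $(M,N,d)\in X$;
\item[\rm(C4)] $(M,N,\emptyset)\in X$ for every neutral pair $(M,N)$.
\end{enumerate}
Let $|X|=\{(M,d)\mid(M,M,d)\in X\}$. Let $\cC_0$ be the set of candidates
whose only weight is $\emptyset$, and for $i>0$ let $\cC_i$ be the set of
candidates of rank less than $\kappa_i$.
\end{definition}

We have $\cC_0\subseteq\cC_1\subseteq\cdots$, and
\[
\cN=\{(M,N,\emptyset)\mid M\jn N\}\in\cC_0,\qquad
\cU_i=\{(A,B,d)\mid A\jns B,\ d\in\cC_i\cup\{\emptyset\}\}\in\cC_{i+1}.
\]
Put $\El\,d=d$ if $d$ is a candidate and $\El\,d=\cN$ otherwise. In
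particular $\El\,\emptyset=\cN$. If $\star_1$ is the top sort, as in the
Calculus of Constructions, $\cU_1$ need not be a set. One then takes for
$\cC_1$ the class of all candidates and uses no large cardinal.

The \emph{code} of a function $G$ is
$\lceil G\rceil=\{(q,z)\mid q\in\dom\,G,\ z\in G(q)\}$, and we put
$c@q=\{z\mid(q,z)\in c\}$. Thus $\lceil G\rceil@q=G(q)$ on the domain of
$G$, and a function with constant value $\emptyset$ has code $\emptyset$.
For a label $L$, a candidate $X$ and a family of candidates $Y$ indexed by
$|X|$, let $\Pi(L,X,Y)$ be the set of all $(M,M',c)$ such that:
\begin{itemize}
\item $M\jn M'$, and $c$ codes a function sending each $q\in|X|$ to a
weight of $Y(q)$;
\item for all $(N,N',d)\in X$ and all labels $L_1\jn L$ and $L_2\jn L$,
\[
c@(N,d)=c@(N',d)\quad\text{and}\quad
(M\cdot_{L_1}N,\ M'\cdot_{L_2}N',\ c@(N,d))\in Y(N,d).
\]
\end{itemize}

\begin{lemma}\label{l:pi}
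Let $X\in\cC_i$ and let $Y$ take values in $\cC_j$, with $Y(N,d)=Y(N',d)$
whenever $(N,N',d)\in X$. Then $\Pi(L,X,Y)\in\cC_{i\odot j}$.
\end{lemma}

\begin{proof}
For symmetry, use the triple $(N',N,d)$ with the labels exchanged. For
transitivity, compose the instances for $(N,N,d),L_1,L_1$ and for
$(N,N',d),L_1,L_2$. Condition (C2) is part of the definition, and (C3)
holds because head steps are closed under application. Applying a neutral
pair to $\jn$-related arguments, with $\jn$-related labels, gives a neutral
pair; with $\emptyset@q=\emptyset$ this proves (C4). If $j=0$ the only
possible code is $\emptyset$. If $j>0$ the rank is less than
$\kappa_{\max(i,j)}$, by inaccessibility.
\end{proof}

An \emph{environment} $\rho$ maps each variable to a pair of a term and a
set. We write $M\rho$ for the result of substituting the terms in $M$, and
$\rho[q]$ for $\rho$ with $x$ mapped to $q$. The interpretation is defined
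on all terms:
\begin{gather*}
\sem{x}\rho=\text{the set in }\rho(x),\qquad\sem{\star_i}\rho=\cU_i,\qquad
\sem{\nat}\rho=\sem{f(\vec t\,)}\rho=\emptyset,\\
\sem{\forall L}\rho=\Pi\bigl(L\rho,\ \El\sem U\rho,\
q\mapsto\El\sem V\rho[q]\bigr),\\
\sem{\lambda_Lx.M}\rho=
\bigl\lceil q\in|\El\sem U\rho|\mapsto\sem M\rho[q]\bigr\rceil,\\
\sem{M\cdot_LN}\rho=\sem M\rho\,@\,(N\rho,\sem N\rho),\qquad
\sem{R(t)}\rho=w_\rho(t\rho).
\end{gather*}
To define $w_\rho$, let $R_\rho(u)$ be the recursor on $u$ whose other
components are those of $R$ instantiated by $\rho$. Put
\[
w_\rho(u)=\begin{cases}
\sem{M_0}\rho&\text{if $u$ is null,}\\
\sem{M_S}\rho\bigl[x:=(Pu,\emptyset),\ y:=(R_\rho(Pu),w_\rho(Pu))\bigr]
&\text{if $u$ is positive,}\\
\emptyset&\text{otherwise.}\end{cases}
\]
This is a recursion on the height of the value of $u$, which is finite
because $K$ is bounded. By induction on $M$, $\sem M\rho$ depends only on
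the free variables of $M$, and
\begin{equation}\label{e:subst}
\sem{M[N/x]}\rho=\sem M\rho[(N\rho,\sem N\rho)].
\end{equation}

For any context $\Theta$, let $\Env(\Theta)$ be the set of pairs
$(\rho,\rho')$ satisfying two conditions. For each $(x:U)\in\Theta$, we
have $\rho(x)=(M,d)$ and $\rho'(x)=(M',d)$ with
$(M,M',d)\in\El\sem U\rho$. For each hypothesis $l\doteq r$ of $\Theta$, we
have $l\rho\jn r\rho'$.

\begin{lemma}\label{l:fund}
Let $\Theta\vdash M\equiv M':W$, or $\Theta\vdash M:W$ and $M'=M$. Then
$\Env(\Theta)$ is symmetric and transitive, and for all
$(\rho,\rho')\in\Env(\Theta)$,
\[
\sem W\rho=\sem W\rho',\qquad\sem M\rho=\sem{M'}\rho',\qquad
(M\rho,M'\rho',\sem M\rho)\in\El\sem W\rho.
\]
\end{lemma}

\begin{proof}
We use induction on derivations, including those showing that $\Theta$ is
well formed. The latter give the conclusion for the declared types and for
both sides of each hypothesis. It follows, along $\Theta$, that
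$\Env(\Theta)$ is symmetric and transitive. So the induction hypotheses may
also be used at $(\rho,\rho)$, $(\rho',\rho')$ and $(\rho',\rho)$. This
settles \rn{Var}, \rn{Hyp}, \rn{Sym}, \rn{Trans} and \rn{Conv}. In the
remaining cases $W$ is a sort, $\nat$, $\forall L$ or an instance of $V$,
and the first equation follows from the premises, \eqref{e:subst} and the
case of \rn{Prod}. Typing rules are special cases of the congruence rules.

Rules \rn{Sort} and \rn{Nat} are immediate. Rules \rn{Fun} and \rn{Ded}
hold because a $\Sigma$-term is evaluated argumentwise, and $\approx$ is
compatible with $\Sigma$ and closed under deductions. The premise of
\rn{Absurd} makes $\Env(\Theta)$ empty, since $K$ is consistent.

\emph{Labels and products.} Assume $L\equiv L'$. Put
$X=\El\sem U\rho=\El\sem{U'}\rho'$ and $Y(q)=\El\sem V\rho[q]$. If
$(N,N',d)\in X$, then $(\rho[(N,d)],\rho'[(N',d)])\in\Env(\Theta,x:U)$, so
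$Y(N,d)=\El\sem{V'}\rho'[(N',d)]$. Using this also for $(N',N',d)$, we see
that $L'$ and $\rho'$ define the same family $Y$, and that
$Y(N,d)=Y(N',d)$. Taking for $N=N'$ a fresh variable, with weight
$\emptyset$, gives $L\rho\jn L'\rho'$. Hence
$(\forall L)\rho\jns(\forall L')\rho'$, and by Lemma~\ref{l:pi} both
products are interpreted by $\Pi(L\rho,X,Y)\in\cC_k$.

\emph{Abstraction.} In the same way, $G(q)=\sem M\rho[q]$ equals
$\sem{M'}\rho'[q]$, and $G(N,d)=G(N',d)$ for $(N,N',d)\in X$. A fresh
variable shows that the bodies, and hence the abstractions, are related by
$\jn$. For $(N,N',d)\in X$ and $L_1,L_2\jn L\rho$, the two applications
therefore take head steps to $M\rho[(N,d)]$ and $M'\rho'[(N',d)]$. These
are related in $Y(N,d)$ with weight $G(N,d)$. Conclude by (C3) and (C1).

\emph{Application and $\beta$.} For \rn{App}, use the definition of $\Pi$
with the labels $L\rho$ and $L'\rho'$, and then \eqref{e:subst}. For
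$[\beta]$, use the premise on $M$ at the environments extended by
$(N\rho,\sem N\rho)$ and $(N\rho',\sem N\rho')$, and then \eqref{e:subst}
and (C3) on the left.

\emph{Recursor.} Put $Y(u)=\El\sem V\rho[(u,\emptyset)]$. As above, $u\jn
u'$ implies $Y(u)=Y(u')$. Taking fresh variables for $x$ and $y$ shows that
the instances of $V,M_0,M_S$ under $\rho$ are $\jn$-related to those of
$V',M_0',M_S'$ under $\rho'$. Let $w'$ be the function $w$ for $R'$. We
claim that $u\jn u'$ implies
\[
w_\rho(u)=w'_{\rho'}(u')\quad\text{and}\quad
(R_\rho(u),R'_{\rho'}(u'),w_\rho(u))\in Y(u).
\]
We use induction on the height of the value of $u$. The terms $u$ and $u'$
are both stuck, both null or both positive. In the first case the recursors
form a neutral pair and (C4) applies. In the second they take head steps to
$M_0\rho$ and $M_0'\rho'$, which are related in $Y(0)=Y(u)$. In the third,
the claim holds for $Pu\jn Pu'$. So the environments that give $x$ and $y$
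their values in the definitions of $w_\rho(u)$ and $w'_{\rho'}(u')$ form a
pair of $\Env(\Theta,x:\nat,y:V)$. The premise on $M_S$ then relates the
two head reducts in $Y(S(Pu))=Y(u)$, with the required weight. Condition
(C3) completes the claim, and \rn{Rec} is its instance $t\rho\jn t'\rho'$.

\emph{Rules $\iota$.} The first follows from (C3). For the second,
$u=S(t\rho)$ is positive and $Pu\jn t\rho'$. Apply the claim, with $R'=R$,
to this last pair. Then use the premise on $M_S$, \eqref{e:subst}, and (C3)
on the left.
\end{proof}

\begin{definition}[Adequate table]
A table is \emph{adequate} if it is sound and bounded, and if $l\jn r$
holds for each hypothesis $l\doteq r$ of $\Gamma$ whose two sides evaluate.
\end{definition}

\begin{lemma}\label{l:complete}
Let $K$ be adequate.
\begin{enumerate}
\item If $\Gamma'\vdash M\equiv N:W$, then $M\jn N$, and $M\jns N$ if $W$
is a sort. In particular typable terms evaluate.
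\item Every extension $\Gamma'$ is $\omega$-consistent.
\item Convertible types have values with the same constructor. If
$\forall L$ and $\forall L'$ are convertible in $\Gamma'$, then
$\Gamma'\vdash L\equiv L'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho(x)=(x,\emptyset)$ for all $x$. We show that $(\rho,\rho)$ belongs
to $\Env(\Theta)$ for each prefix $\Theta$ of $\Gamma'$, by induction on
its length. For a declaration, use (C4). For a hypothesis,
Lemma~\ref{l:fund} for the preceding prefix shows that both sides evaluate,
and adequacy applies. Lemma~\ref{l:fund} for $\Gamma'$ now gives item~1.
The value of an infinite number would have infinite height, whence item~2.
Item~3 follows from item~1 and Lemma~\ref{l:eval-sound}, since
$\forall L\jns\forall L'$ means $L\jn L'$.
\end{proof}

\subsection{Saturation}

We look for an adequate table by evaluating the hypotheses again and again,
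each time with the equations found so far.

\begin{definition}[Saturation]
Let $K_0=\emptyset$. Saturation \emph{fails} at stage $n$ if $K_n$ is
inconsistent. Otherwise, consider the hypotheses $l\doteq r$ of $\Gamma$
for which $l\ev l'$ and $r\ev r'$ have derivations over $K_n$ of size at
most $n$. Saturation \emph{succeeds} at stage $n$ if all hypotheses are of
this kind and satisfy $l'\approx r'$. If it does not, $K_{n+1}$ is $K_n$
together with all these equations $l'\doteq r'$.
\end{definition}

Each $K_n$ is finite and computable, and is sound by
Lemma~\ref{l:eval-sound}. By Lemma~\ref{l:static-sound}, failure implies
that $\Gamma$ is inconsistent.

\begin{lemma}\label{l:sat}
Saturation succeeds if and only if $\Gamma$ is $\omega$-consistent. The
last table is then adequate.
\end{lemma}

\begin{proof}
If saturation succeeds at stage $n$, then $K_n$ is finite and consistent,
hence bounded. So it is adequate, and $\Gamma$ is $\omega$-consistent by
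Lemma~\ref{l:complete}.

Conversely, let $\Gamma$ be $\omega$-consistent, so that saturation does
not fail. Suppose it does not succeed either, and let $K=\bigcup_nK_n$,
a sound table.

We show that $K$ is bounded. Given any term $t$, replace each of its
maximal aliens by a $\sim$-related maximal alien of a term of $K$ if there
is one, and by $0$ otherwise. The result $t^*$ has type $\nat$ in $\Gamma$.
If $t\approx S^kP^kt$, then $t^*\approx S^kP^kt^*$, because we have only
instantiated variables that do not occur in the cap of $K$. By
Lemma~\ref{l:static-sound}, $\Gamma\vdash t^*\equiv S^kP^kt^*:\nat$. As
$t^*$ is not infinite, the height of $t$ is finite.

A derivation of an evaluation over $K$ makes finitely many tests of
$\approx$. By Lemma~\ref{l:static}, the positive ones hold over $K_n$ for
large $n$, and the negative ones hold over every $K_n$. So it is a
derivation over $K_n$ for all large $n$. If both sides of a hypothesis
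evaluate over $K$, the equation between their values therefore belongs to
some $K_{n+1}$. Thus $K$ is adequate. By Lemma~\ref{l:complete}, every
hypothesis satisfies $l\jn r$ over $K$. Hence it does so over $K_n$ for
large $n$, by derivations of size at most $n$. So saturation succeeds, a
contradiction.
\end{proof}

\subsection{Conversion as rewriting}

\begin{theorem}\label{t:sn}
Let $\Gamma$ be $\omega$-consistent, with adequate table $K$. On the terms
typable in an extension of $\Gamma$, reduction is contained in conversion,
and so preserves types. It is strongly normalizing and confluent. Two terms
of the same type are convertible if and only if their normal forms are
related by $\approx$.
\end{theorem}

\begin{proof}
\emph{Subject reduction.} For a $\beta$-step, generation shows that
$\forall L$ and $\forall L'$ are convertible, so $L\equiv L'$ by
Lemma~\ref{l:complete}. Then $[\beta]$ applies after congruence. The other
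root steps follow from $[\iota]$ and \rn{Ded}, and inner steps from
congruence.

By Lemma~\ref{l:basic}, reduction is stable under well-typed substitution
and under conversion of declared types. Its side conditions are invariant
under conversion. So, if the components of a typable redex $H$ are reduced,
the result $H_1$ is a redex for the same rule, and
\begin{equation}\label{e:comm}
\text{the contractum of $H$ reduces, in zero or more steps, to that of }H_1.
\end{equation}
No term is a redex for two rules, since the extensions are consistent.
Local confluence follows.

\emph{Strong normalization.} Typable terms evaluate. We use induction on
the derivation of $M\ev M''$, for all extensions in which $M$ is typable.

In case (E2) the components of $M$ are strongly normalizing. If $t$ is
stuck, then by Lemma~\ref{l:complete} it is convertible to neither $0$ nor
$S(Pt)$, and the same is true of its reducts. So a neutral term never
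reduces to a redex or to an abstraction. The only root step that can occur
after reducing the components of $M$ is thus $P(St)\to t$, and it yields a
subterm of a reduct of a component. Hence $M$ is strongly normalizing.

In case (E1), $M$ is a redex $H$ applied to some arguments, and $M\hd M'$
contracts $H$. The derivation evaluates $M'$, as well as the labels, body
and argument of $H$ if it is a $\beta$-redex, and its components if it is a
recursor. All these terms are strongly normalizing by the induction
hypothesis. So are the remaining arguments and labels, which are subterms
of $M'$. An infinite reduction from $M$ must therefore contract a reduct of
$H$ at its root. By \eqref{e:comm} the result is a reduct of $M'$, a
contradiction.

\emph{Normal forms.} Confluence follows by Newman's lemma. By
Lemma~\ref{l:eval-sound}, a head step on a typable term is a reduction
step. So a typable normal form is evaluated by (E2) alone and is its own
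value. The last claim now follows from Lemmas~\ref{l:complete}
and~\ref{l:static-sound}.
\end{proof}

\begin{theorem}\label{t:cons}
No closed term has type $\forall\alpha:\star_0.\,\alpha$.
\end{theorem}

\begin{proof}
Replacing $\cT$ by one of its members only adds derivations, so assume that
$\cT$ is a single structure. Let $\Gamma$ be $\alpha:\star_0$. The empty
table is adequate, and Lemma~\ref{l:complete} and Theorem~\ref{t:sn} apply
to it without any use of the decidability of $\cT$. A closed proof would
give a normal form of type $\alpha$ in $\Gamma$. Normal forms are inert.
By Lemma~\ref{l:complete}(3), this one is neutral and is not $\alpha$.

Take a smallest typable neutral normal form other than $\alpha$. It is not
an application, since $\alpha$ is not a function. So it is $R(t)$ with $t$
stuck. A maximal alien of $t$ would be a normal form of type $\nat$, hence
neutral and different from $\alpha$, which contradicts minimality. So $t$
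is a closed $\Sigma$-term. It is then null or positive, a contradiction.
\end{proof}

\subsection{Decidability of type checking}

We write $\bar n$ for $S^n0$ and $\ifz(t,a,b)$ for
$\Rec(t,x.\nat)\{a,xy.b\}$, with $x,y$ fresh. Fix an enumeration of Turing
machines started on an empty tape. Let $h(e,j)$ be $0$ if machine $e$ has
stopped after $j$ steps and $1$ otherwise, and let $o(e,j)$ be its output
in the first case. These functions are primitive recursive. So they are
computed on numerals by closed terms $h$ and $o$ that use only weak
elimination. Recall that no recursive set contains all machines with output
$0$ and no machine with output $1$.

\begin{theorem}\label{t:main}
For a well-formed context $\Gamma$ the following are equivalent:
\begin{enumerate}
\item[\rm(a)] $\Gamma$ is $\omega$-consistent;
\item[\rm(b)] saturation of $\Gamma$ succeeds;
\item[\rm(c)] reduction is strongly normalizing on the terms typable in
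$\Gamma$;
\item[\rm(d)] $\Gamma$ is consistent and $\Gamma\vdash M\equiv N:W$ is
decidable;
\item[\rm(e)] $\Gamma$ is consistent and $\Gamma\vdash M:W$ is decidable.
\end{enumerate}
There is one algorithm that takes a well-formed context and a judgment in
it, never answers wrongly, and halts exactly when type checking in that
context is decidable.
\end{theorem}

\begin{proof}
Lemma~\ref{l:sat} gives (a)$\Leftrightarrow$(b), and Theorem~\ref{t:sn}
gives (a)$\Rightarrow$(c). If $u$ is an infinite number, then
$P^ku\equiv S(P^{k+1}u)$ for all $k$. For $R(t)=\Rec(t,x.\nat)\{0,xy.y\}$
we get $R(u)\to R(Pu)\to\cdots$. So (c)$\Rightarrow$(a).

Assume (b), with last table $K$. By Lemmas~\ref{l:eval-sound}
and~\ref{l:complete}, two terms of the same type in an extension are
convertible if and only if they are related by $\jn$. This is decidable,
since they evaluate and $K$ is finite. By generation, typability is decided
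by recursion on the term. One checks that its components are typable, and
then the premises of its typing rule. Each premise asks whether $\ty(N)$,
for a component $N$, evaluates to a sort or is convertible to a type
already known to be well formed. To decide $M:W$, check that $M$ and $W$
are typable and that $\ty(M)\jn W$. So (d) and (e) hold.

Now let $\Gamma$ be consistent with an infinite number $u$, and put
\[
t_e=\Rec(u,x.\,\nat\to\nat)\bigl\{\lambda j.\,0,\
xy.\,\lambda j.\,\ifz(h\,\bar e\,j,\ o\,\bar e\,j,\ y\,(Sj))\bigr\}\ 0.
\]
The recursor can be unfolded any number of times. So if machine $e$ stops
with output $b$, then $\Gamma\vdash t_e\equiv\bar b:\nat$. By consistency,
$\{e\mid\Gamma\vdash t_e\equiv0:\nat\}$ separates the outputs $0$ and $1$,
and (d) fails.

Consider next the judgment $\Gamma\vdash0:F(t_e)$, with $F$ as in the first
example. It holds if the output is $0$. Suppose it holds and the output is
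$1$. Generation then makes $\nat$ convertible to $\nat\to\nat$. So
$\delta=\lambda x:\nat.\,S(x\,x)$ has both types, and
$\delta\,\delta\equiv S(\delta\,\delta):\nat$. By \rn{Ded}, $\Gamma$ is
inconsistent, a contradiction. So (e) fails too.

The algorithm runs saturation and, in parallel, searches for a derivation
of $\Gamma\vdash0\equiv S0:\nat$. If saturation succeeds, it proceeds as
above. If saturation fails or a derivation is found, $\Gamma$ is
inconsistent, and it only has to check that the free variables are
declared. It runs forever exactly when $\Gamma$ is consistent and not
$\omega$-consistent.
\end{proof}

A hypothesis is \emph{first-order} if its sides are built from the symbols
of $\Sigma$ and from fully applied variables declared with a type
$\nat\to\cdots\to\nat$, the labels being read off these types.

\begin{corollary}\label{c:classes}
\begin{enumerate}
\item Well-formedness, typing and conversion are decidable for contexts
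whose hypotheses are first-order.
\item If there is a substitution from $\Gamma$ to a context without
hypotheses, then $\Gamma$ is $\omega$-consistent.
\end{enumerate}
\end{corollary}

\begin{proof}
The sides of a first-order hypothesis are their own values over every
table, by derivations of a fixed size. So saturation succeeds or fails at
the latest when the table contains all hypotheses. We can then check a
context from left to right. For item~2, a context without hypotheses is
$\omega$-consistent because the empty table is adequate, and substitutions
preserve infinite numbers.
\end{proof}

Item~2 covers, for instance, $x\times x\doteq y\times y+z\times z$ with
multiplication defined by a recursor. The assumption on $\cT$ is needed
even for item~1. Indeed, if $\Gamma$ declares variables of type $\nat$ and
assumes $\Sigma$-equations $E$ between them, Lemma~\ref{l:complete} shows
that $\Gamma\vdash e\equiv e':\nat$ holds exactly when $\cT,E\vDash e=e'$.

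\subsection{Erasing the labels}\label{s:plain}

We write $M^-$ for the plain term underlying $M$. Derivations and
reductions erase to plain ones.

\begin{lemma}\label{l:lift}
Let $\Gamma$ be $\omega$-consistent.
\begin{enumerate}
\item Two terms typable in $\Gamma$ with the same erasure are convertible.
\item Every judgment derivable in $\Gamma^-$ is the erasure of a judgment
derivable in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat all extensions together; they are $\omega$-consistent by
Lemma~\ref{l:complete}. Item~1 is by induction on the erasure. The
components that are not erased are convertible by the induction hypothesis,
and so are their types, by generation and retyping. For an abstraction this
gives the conversion of the erased codomains. For an application it gives
that of $\forall L$ and $\forall L'$, and hence $L\equiv L'$ by
Lemma~\ref{l:complete}(3). The indices of the labels agree because distinct
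sorts are not convertible. Congruence concludes.

Item~2 is by induction on the plain derivation. Lift the premises, starting
with the types of the variables that other premises declare. Different
liftings of one term are convertible by item~1, so \rn{Conv}, \rn{Trans}
and Lemma~\ref{l:basic} make the premises fit the labelled rule. Rule
\rn{Absurd} cannot occur, since its premise would lift.
\end{proof}

\begin{corollary}
Theorems~\ref{t:sn}, \ref{t:cons} and~\ref{t:main} and
Corollary~\ref{c:classes} hold for the plain presentation, with saturation
and $\approx$ applied to liftings.
\end{corollary}

\begin{proof}
An $\omega$-consistent plain context lifts entry by entry. Each lifted
prefix is $\omega$-consistent, since an infinite number would erase to one.
Conversely, by Lemma~\ref{l:lift}, the erasure of an $\omega$-consistent
context is $\omega$-consistent. By the same lemma, a plain reduction step
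from $M^-$, with $M$ typable, lifts to a step from $M$. This transfers
Theorems~\ref{t:sn} and~\ref{t:cons}.

Labels are computed during type checking. For an application, evaluate the
type of the function; by Lemma~\ref{l:complete}(3) the value is a product
if the application is typable, and it supplies the label. For abstractions
and products, the label comes from the types and sorts of the components.
By Lemma~\ref{l:lift}, this finds a lifting whenever the plain term is
typable. The algorithm lifts the context in this way from left to right,
saturating after each hypothesis, while it searches for a plain derivation
of $0\equiv S0$. The arguments that refute (c), (d) and (e) apply to plain
terms unchanged.
\end{proof}

\subsection{Limits of decidability}

One could hope to escape infinite numbers by a cleverer conversion, for
instance one that refutes more hypotheses. This is impossible. The
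\emph{weak fragment} consists of the plain rules with the sorts $\star_0$
and $\star_1$ only, with weak elimination only, and without \rn{Ded} and
\rn{Absurd}.

\begin{theorem}\label{t:limit}
\begin{enumerate}
\item Consider any type system that is closed under the rules of the weak
fragment, is stable by substitution as in Lemma~\ref{l:basic}(1), and does
not derive
\[
\alpha:\nat\to\star_0,\ y:\alpha\,0\ \vdash\ y:\alpha\,(S0).
\]
Its type checking is undecidable, even for contexts with one hypothesis.
\item In our calculus, $\omega$-consistency is $\Sigma^0_1$-complete, and
some consistent context has an infinite number. No algorithm that halts on
all inputs checks types correctly in all $\omega$-consistent contexts.
\end{enumerate}
\end{theorem}

\begin{proof}
Put
\begin{gather*}
C_e(t)=\Rec(t,x.\,\nat\to\nat)\bigl\{\lambda j.\,0,\
xy.\,\lambda j.\,\ifz(h\,\bar e\,j,\ 0,\ S(y\,(Sj)))\bigr\},\\
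\Gamma_e\ =\ z:\nat,\ z\doteq S(C_e(z)\,0).
\end{gather*}
Let $z_0=z$ and $z_{j+1}=C_e(z_j)\,\bar\jmath$. The hypothesis reads
$z_0\equiv Sz_1$. If $z_j\equiv Sz_{j+1}$, then
$z_{j+1}\equiv C_e(Sz_{j+1})\,\bar\jmath$. This term is convertible to $0$
if machine $e$ has stopped after $j$ steps, and to $Sz_{j+2}$ otherwise.
All of this is derivable in the weak fragment.

If the machine never stops, $z$ is therefore infinite. If it stops after
exactly $k$ steps, then $\Gamma_e\vdash z\equiv\overline{k+1}:\nat$.
Moreover $C_e(\overline{k+1})\,0\equiv\bar k$ holds in the empty context,
so $z\mapsto\overline{k+1}$ is a substitution from $\Gamma_e$ to the empty
context.

Now consider the judgment
\[
\Gamma_e,\ \alpha:\nat\to\star_0,\ y:\alpha\,0\ \vdash\
y:\alpha\,(o\,\bar e\,z).
\]
If the output is $0$, it is derivable in the weak fragment. If the output
is $1$, it is not derivable in the given system, since substitution and
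\rn{Conv} would turn it into the excluded judgment. A decision procedure
would thus separate the two outputs. This proves item~1.

By Corollary~\ref{c:classes}, $\Gamma_e$ is $\omega$-consistent if and only
if machine $e$ stops. By Lemma~\ref{l:sat}, $\omega$-consistency is
recursively enumerable, so it is $\Sigma^0_1$-complete. If $\Gamma_e$ were
inconsistent for every machine that does not stop, these machines would be
recursively enumerable. So some $\Gamma_e$ is consistent and has an
infinite number. Finally, our calculus satisfies the assumptions of item~1,
by Lemmas~\ref{l:basic} and~\ref{l:complete}. The separation above uses
only machines that stop, hence only $\omega$-consistent contexts, and this
gives the last claim.
\end{proof}

\section{Conclusion and discussion}\label{s:disc}

Strong elimination and universes can be combined with a decision procedure
that reads the context. Infinite numbers are the only obstacle to
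decidability, and they arise with weak elimination already.

\paragraph{The original calculus.}
Read literally, \CCN\ identifies $0$ and $1$, because of the untyped term
$\delta\,\delta$. Suppose it is repaired so as to distinguish them, while
keeping its hypotheses and its stability by substitution. Then
Theorem~\ref{t:limit} applies and type checking is undecidable.
Corollary~\ref{c:classes} recovers decidability for first-order hypotheses,
such as those of the first example of~\cite{bjs07}, now with strong
elimination and universes.

\paragraph{Binding hypotheses.}
By Lemma~\ref{l:basic}(1), a definition checked under hypotheses can be
instantiated wherever their instances are conversions. This is the side
condition on applications in~\cite{bjs07}, used in prenex position as
in~\cite{lw26}.

A general binder $\lambda[l\doteq r].M$ goes too far. It closes the
judgments of Theorem~\ref{t:limit}, so type checking becomes undecidable in
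the empty context. Even binders of the form $\lambda[x\doteq Sz]$, with $x$
and $z$ variables, destroy normalization. For a variable $g$ of suitable
type, let
\[
R(t)=\Rec(t,x.\nat)\bigl\{0,\
xy.\,g\,x\,(\lambda z:\nat.\,\lambda[x\doteq Sz].\,y)\bigr\}.
\]
Then $R(Sn)$ unfolds to a term containing $R(n)$ under the hypothesis
$n\doteq Sz$, where it unfolds again, and so on forever.

\paragraph{Trusting the kernel.}
The decision procedure is called only to test $\approx$ over a finite
table. If it produces certificates, as proposed in~\cite{bjs07}, the
successful tests of a run can be checked separately. By
Lemma~\ref{l:eval-sound}, an accepted judgment is derivable as soon as
those tests are correct.

\paragraph{Further extensions.}
We have not treated cumulativity, the $\eta$-rule, or other inductive
types. For a theory of lists or trees, the natural counterpart of an
infinite number is a term whose constructors can be exposed to every depth.
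We expect the criterion to persist in that form, but have not proved it.

\end{document}
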